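\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{trace}}

\title[A short proof of the Weyl law for transmission eigenvalues]{A short proof of the Weyl law and of the completeness for the transmission eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.-M. Nguyen and Q.-H. Nguyen proved the Weyl law for transmission eigenvalues, and the completeness of the generalized eigenfunctions, for continuous anisotropic coefficients satisfying two contrast conditions on the boundary. We give a short proof of both results which stays within the $L^2$ theory. The transmission resolvent is compared with the resolvent of two uncoupled Dirichlet problems. Their difference takes values in the solutions of the homogeneous equations, and Caccioppoli's inequality shows that it is of lower order in a Schatten norm. Neither $L^p$ regularity nor estimates of integral kernels are needed.
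\end{abstract}

\maketitle

\section{Introduction}

Transmission eigenvalues entered inverse scattering theory through the work of Kirsch \cite{Kirsch} and of Colton and Monk \cite{CM}, in connection with incident waves that an inhomogeneous medium does not scatter. They solve a non-self-adjoint eigenvalue problem in which two elliptic equations share their Cauchy data. The basic questions are whether the eigenvalues are discrete, where they lie, how many there are, and whether the generalized eigenfunctions span a dense subspace. An account of the subject is given in \cite{CCH}.

We deal here with the last two questions, in the following setting. Let $\Omega\subset\mR^d$, $d\ge2$, be a bounded open set of class $C^1$, with boundary $\Gamma$ and outward unit normal $\nu$. For $j=1,2$, let $A_j$ be a real symmetric matrix-valued function and $\Sigma_j$ a real function on $\Omega$ such that, for some $\Lambda\ge1$,
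\begin{equation}\label{ell}
\Lambda^{-1}I\le A_j\le\Lambda I\quad\text{and}\quad\Lambda^{-1}\le\Sigma_j\le\Lambda\quad\text{in }\Omega .
\end{equation}
Given $\lambda\in\mC$ and $f=(f_1,f_2)\in[L^2(\Omega)]^2$, consider the system, for $u=(u_1,u_2)\in[H^1(\Omega)]^2$,
\begin{equation}\label{sys}
\left\{\begin{array}{cl}
\dive(A_j\nabla u_j)-\lambda\Sigma_ju_j=\Sigma_jf_j&\text{in }\Omega,\quad j=1,2,\\[4pt]
u_1=u_2,\quad A_1\nabla u_1\cdot\nu=A_2\nabla u_2\cdot\nu&\text{on }\Gamma .
\end{array}\right.
\end{equation}
One calls $\lambda$ a \emph{transmission eigenvalue} if \eqref{sys} with $f=0$ has a non-zero solution. For $x\in\Gamma$ and $\nu=\nu(x)$, put
\[
q_j(x,\xi)=\langle A_j(x)\nu,\nu\rangle\langle A_j(x)\xi,\xi\rangle-\langle A_j(x)\nu,\xi\rangle^2,
\qquad p_j(x)=\langle A_j(x)\nu,\nu\rangle\Sigma_j(x).
\]
The contrast conditions are
\begin{equation}\label{cond1}
q_1(x,\xi)\ne q_2(x,\xi)\quad\text{for all }x\in\Gamma\text{ and }\xi\in\mR^d\setminus\{0\}\text{ with }\langle\xi,\nu(x)\rangle=0,
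\end{equation}
\begin{equation}\label{cond2}
p_1(x)\ne p_2(x)\quad\text{for all }x\in\Gamma .
\end{equation}

For smooth coefficients, the counting function of the eigenvalues was studied by Lakshtanov and Vainberg \cite{LV1,LV2} using parameter-ellipticity, by Robbiano \cite{Rob13,Rob16} using semiclassical analysis, and by Petkov and Vodev \cite{PV}, who obtained remainder estimates in the isotropic case. Completeness for $A_1=A_2=I$ was established by Robbiano \cite{Rob13} and by Bl{\aa}sten and P\"aiv\"arinta \cite{BP}. For continuous coefficients, H.-M. Nguyen and Q.-H. Nguyen showed that \eqref{cond1} and \eqref{cond2} imply discreteness \cite{NN17}, and then that they imply the Weyl law and completeness \cite{NN21}. Later work with low regularity includes that of Fornerod and Nguyen \cite{FN}, where \eqref{cond1} fails, and that of Vodev \cite{Vodev} on eigenvalue-free regions.

The purpose of this paper is to give a simpler proof of the two main theorems of \cite{NN21}, which read as follows.

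\begin{theorem}\label{thm-W}
Let $A_1,A_2,\Sigma_1,\Sigma_2$ be continuous in $\bar\Omega$ and satisfy \eqref{ell}, \eqref{cond1} and \eqref{cond2}. Let $(\lambda_n)$ be the transmission eigenvalues, repeated according to multiplicity. Then
\[
N(t):=\#\{n:|\lambda_n|\le t\}=\mathbf c\,t^{d/2}+o(t^{d/2})\quad\text{as }t\to+\infty,
\]
where
\begin{equation}\label{def-c}
\mathbf c=\frac1{(2\pi)^d}\sum_{j=1}^2\int_\Omega\big|\{\xi\in\mR^d:\langle A_j(x)\xi,\xi\rangle<\Sigma_j(x)\}\big|\,dx .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-C}
Under the same assumptions, the generalized eigenfunctions span a dense subspace of $[L^2(\Omega)]^2$.
\end{theorem}

Multiplicities and generalized eigenfunctions have the same meaning as in \cite{NN21}. For suitable $\lambda$, system \eqref{sys} has a compact solution operator $T_\lambda:f\mapsto u$. The generalized eigenfunctions and the multiplicity of a transmission eigenvalue $z$ are the generalized eigenvectors and the algebraic multiplicity of the eigenvalue $(z-\lambda)^{-1}$ of $T_\lambda$. They do not depend on $\lambda$; see Section~\ref{sect-appl}.

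\begin{remark}
In \cite{NN21}, $\Omega$ is simply connected and of class $C^2$; neither is needed here. Continuity of the coefficients away from $\Gamma$ can also be dropped, see Remark~\ref{rem-rough}. We do not recover the $L^p$ estimates of \cite{NN21}, which are a tool there and play no role below.
\end{remark}

The proof in \cite{NN21} develops an $L^p$ theory for \eqref{sys} and iterates it to obtain $L^1\to L^\infty$ bounds for products of resolvents. It then compares the kernels of these products pointwise with constant coefficient kernels, and concludes with a trace formula for Hilbert--Schmidt operators and a Tauberian theorem. Our argument starts instead from the fact that $\mathbf c$ is the Weyl constant of the two Dirichlet problems taken together. It therefore suffices to show that the boundary condition does not affect the leading term. If $D_\lambda$ is the Dirichlet resolvent, then $w=(T_\lambda-D_\lambda)f$ solves the homogeneous equations. By Caccioppoli's inequality, multiplying $w$ by $1+|\lambda|^{1/2}\dist(\cdot,\Gamma)$ increases its energy norm by at most a constant factor. The reciprocal of this weight is small in $L^m(\Omega)$, so $T_\lambda-D_\lambda$ is small in the Schatten class $\cS_m$ (Proposition~\ref{pro-S}). The only input specific to the transmission problem is an energy estimate (Theorem~\ref{thm-R}), which we prove in full.

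Besides standard facts on Sobolev spaces and compact operators, three classical results are quoted: the Kato--Seiler--Simon inequality, a completeness criterion of Dunford and Schwartz, and Weyl's theorem for the Laplacian on a parallelepiped. The second takes the place of the criterion of Agmon quoted in \cite{NN21}. No result on the transmission problem is assumed.

\begin{remark}
Several ideas are borrowed. Freezing coefficients in problems with a parameter goes back to Agmon \cite{Agmon} and to Agranovich and Vishik \cite{AV}. The exponential solutions in Lemma~\ref{lem-half} are those of \cite{Ng,NN17,NN21}, used here as test functions in the variational setting of Bonnet-Ben Dhia, Chesnel and Haddar \cite{BCH}. For self-adjoint problems, the principle that a change of boundary condition perturbs the resolvent by an operator of lower order is due to Birman \cite{Birman}. Petkov and Vodev \cite{PV} also compare with the Dirichlet eigenvalues, by way of Dirichlet-to-Neumann maps. Counting eigenvalues through traces of resolvents is Carleman's method, also followed in \cite{Rob16,NN21}, and the final polynomial approximation is Karamata's \cite{Karamata}.
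\end{remark}

Section~\ref{sect-N} fixes the notation. Section~\ref{sect-R} contains the energy estimate and Section~\ref{sect-S} the Schatten class estimates. Theorem~\ref{thm-C} is proved in Section~\ref{sect-C}. It comes first because it provides the basis in which traces are computed in Section~\ref{sect-W}, where Theorem~\ref{thm-W} is proved.

\section{Notations}\label{sect-N}

The assumptions of Theorem~\ref{thm-W} are in force throughout. Functions are complex-valued, and $\langle\cdot,\cdot\rangle$ is the \emph{bilinear} extension of the Euclidean scalar product. For $0<\eps<1$ and $R\ge1$, let
\[
Z(\eps,R)=\{\lambda\in\mC:|\Im\lambda|\ge\eps|\lambda|,\ |\lambda|\ge R\}.
\]
If $\alpha,\beta\in\mR$ and $\lambda\in Z(\eps,1)$, then $\eps|\lambda||\beta|\le|\alpha+\lambda\beta|$, as the imaginary part shows. Hence
\begin{equation}\label{elem}
|\alpha|+|\lambda||\beta|\le(1+2/\eps)\,|\alpha+\lambda\beta| .
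\end{equation}

We set
\[
V=\{u\in[H^1(\Omega)]^2:u_1=u_2\text{ on }\Gamma\},\qquad V_0=[H^1_0(\Omega)]^2,\qquad
\|u\|_\lambda^2=\|\nabla u\|_{L^2}^2+|\lambda|\,\|u\|_{L^2}^2,
\]
and define the symmetric bilinear forms
\[
[u,v]=\int_\Omega\big(\Sigma_1u_1v_1-\Sigma_2u_2v_2\big),\qquad
b_\lambda(u,v)=\int_\Omega\big(\langle A_1\nabla u_1,\nabla v_1\rangle-\langle A_2\nabla u_2,\nabla v_2\rangle\big)+\lambda[u,v].
\]
The weak form of \eqref{sys} is
\begin{equation}\label{weak}
u\in V,\qquad b_\lambda(u,v)=-[f,v]\quad\text{for all }v\in V.
\end{equation}
With $V_0$ in place of $V$, \eqref{weak} is a pair of uncoupled Dirichlet problems. For $u\in[H^1(\Omega)]^2$, let
\[
M(u)=\sup_{v\in V,\ \|v\|_\lambda\le1}|b_\lambda(u,v)|,\qquad
M_0(u)=\sup_{v\in V_0,\ \|v\|_\lambda\le1}|b_\lambda(u,v)| ,
\]
so that $M_0(u)\le M(u)$. The same notation is used on other open sets, in particular on $\mR^d_+=\{x=(x',x_d):x_d>0\}$.

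The positive constants $c$ and $C$ may depend on $\Omega$, the coefficients, $\eps$, and the exponent $m$ introduced later. They never depend on $\lambda$, on $t$, or on the functions being estimated. We write $C_\chi$ when dependence on a multiplier $\chi$ is allowed as well.

\section{Energy estimates for transmission problems}\label{sect-R}

This section is devoted to the following result.

\begin{theorem}\label{thm-R}
For every $\eps\in(0,1)$ there is $\Lambda_\eps\ge1$ such that, for $\lambda\in Z(\eps,\Lambda_\eps)$,
\begin{equation}\label{infsup}
\|u\|_\lambda\le CM(u)\quad\text{for all }u\in V.
\end{equation}
For these $\lambda$ and for $f\in[L^2(\Omega)]^2$, problem \eqref{weak} has a unique solution $T_\lambda f$, the same problem posed in $V_0$ has a unique solution $D_\lambda f$, and
\begin{equation}\label{res}
\|T_\lambda f\|_\lambda+\|D_\lambda f\|_\lambda\le C|\lambda|^{-1/2}\|f\|_{L^2}.
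\end{equation}
\end{theorem}

\subsection{Preliminaries}

The first lemma uses only \eqref{ell}. Its last part is Caccioppoli's inequality.

\begin{lemma}\label{lem-int}
Let $\lambda\in Z(\eps,1)$ and let $\chi$ be a bounded Lipschitz function. On any open set on which \eqref{ell} holds,
\begin{equation}\label{coer}
\|u\|_\lambda\le CM_0(u)\quad\text{for }u\in V_0,
\end{equation}
\begin{equation}\label{comm}
|b_\lambda(\chi u,v)-b_\lambda(u,\chi v)|\le C_\chi|\lambda|^{-1/2}\|u\|_\lambda\|v\|_\lambda\quad\text{for }u,v\in[H^1]^2 .
\end{equation}
If $\chi=0$ on $\Gamma$, then
\begin{equation}\label{cacc}
\|\chi u\|_\lambda\le C_\chi\big(M_0(u)+|\lambda|^{-1/2}\|u\|_\lambda\big)\quad\text{for }u\in[H^1(\Omega)]^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $u\in V_0$, take $v=(\bar u_1,-\bar u_2)\in V_0$. Then $b_\lambda(u,v)=\alpha+\lambda\beta$ with real numbers $\alpha\ge\Lambda^{-1}\|\nabla u\|_{L^2}^2$ and $\beta\ge\Lambda^{-1}\|u\|_{L^2}^2$. Thus \eqref{coer} follows from \eqref{elem}. The difference in \eqref{comm} equals
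\[
\sum_{j=1}^2(-1)^{j-1}\int\langle A_j\nabla\chi,\,u_j\nabla v_j-v_j\nabla u_j\rangle ,
\]
which gives \eqref{comm}. Finally, if $\chi=0$ on $\Gamma$, then $\chi u\in V_0$. We apply \eqref{coer} to $\chi u$ and bound $M_0(\chi u)$ by means of \eqref{comm} and of $\|\chi v\|_\lambda\le C_\chi\|v\|_\lambda$. This gives \eqref{cacc}.
\end{proof}

The contrast conditions enter only through the next lemma.

\begin{lemma}\label{lem-half}
Consider on $\mR^d_+$ constant coefficients satisfying \eqref{ell}, \eqref{cond1} and \eqref{cond2} with $\nu=-e_d$. Then $\|u\|_\lambda\le CM(u)$ for all $\lambda\in Z(\eps,1)$ and $u\in V(\mR^d_+)$.
\end{lemma}

\begin{proof}
Identify $\xi\in\mR^{d-1}$ with $(\xi,0)$, and set
\[
r(\xi)=(|\xi|^2+|\lambda|)^{1/2},\qquad k_j(\xi)=\big(q_j(\xi)+\lambda p_j\big)^{1/2}\quad\text{with }\Re k_j>0.
\]
The form $q_j$ is positive definite on $\mR^{d-1}$ and $p_j>0$. By \eqref{cond1} and homogeneity, $|q_1(\xi)-q_2(\xi)|\ge c|\xi|^2$. Hence \eqref{elem} and \eqref{cond2} give $|k_j^2|\ge cr^2$ and $|k_1^2-k_2^2|\ge cr^2$. Also $|\arg k_j^2|\le|\arg\lambda|\le\pi-\arcsin\eps$. It follows that
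\begin{equation}\label{symb}
|k_j|\le Cr,\qquad\Re k_j\ge cr,\qquad|k_1-k_2|\ge cr .
\end{equation}

Denote by a hat the unitary Fourier transform in $x'$, and by $k(D)$ the Fourier multiplier with symbol $k$. For $\psi\in H^{1/2}(\mR^{d-1})$, let $|\psi|_\lambda^2=\int r|\hat\psi|^2\,d\xi$, and define $P\psi=(v_1,v_2)$ by
\[
\hat v_j(\xi,x_d)=\hat\psi(\xi)e^{-\eta_j(\xi)x_d},\qquad
\eta_j=\frac{k_j+i\langle A_je_d,\xi\rangle}{\langle A_je_d,e_d\rangle}.
\]
Since $|\eta_j|\le Cr$ and $\Re\eta_j\ge cr$, Plancherel's theorem shows that $P\psi\in V(\mR^d_+)$, with trace $(\psi,\psi)$, and that
\begin{equation}\label{P}
\|P\psi\|_\lambda\le C|\psi|_\lambda .
\end{equation}
The vector $\zeta_j=i\xi-\eta_je_d$ satisfies
\[
\langle A_j\zeta_j,e_d\rangle=-k_j,\qquad
\langle A_j\zeta_j,\zeta_j\rangle=\frac{k_j^2-q_j}{\langle A_je_d,e_d\rangle}=\lambda\Sigma_j .
\]
So $\dive(A_j\nabla v_j)=\lambda\Sigma_jv_j$ in $\mR^d_+$, and $A_j\nabla v_j\cdot\nu=k_j(D)\psi$ on $\{x_d=0\}$. If $u\in V(\mR^d_+)$ has trace $(\varphi,\varphi)$, Green's formula therefore yields
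\begin{equation}\label{green}
b_\lambda(u,P\psi)=\int_{\mR^{d-1}}\varphi\;(k_1-k_2)(D)\psi\,dx',
\end{equation}
the integral being the duality between $H^{1/2}$ and $H^{-1/2}$.

Choose $\psi=\frac{r}{k_1-k_2}(D)\bar\varphi$. Since $r$ is real and even, the right-hand side of \eqref{green} equals $|\varphi|_\lambda^2$, and $|\psi|_\lambda\le C|\varphi|_\lambda$ by \eqref{symb}. In view of \eqref{P}, we get $|\varphi|_\lambda\le CM(u)$, and hence $\|P\varphi\|_\lambda\le CM(u)$.

It remains to estimate $u-P\varphi$, which belongs to $V_0(\mR^d_+)$. By \eqref{green}, $b_\lambda(P\varphi,\cdot)$ vanishes on $V_0(\mR^d_+)$. Thus \eqref{coer} gives $\|u-P\varphi\|_\lambda\le CM_0(u)\le CM(u)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-R}}\leavevmode

\medskip\noindent\underline{Step 1:} Every $x_0\in\Gamma$ has a neighborhood $U$ such that, for $\chi\in C^1_c(U)$, $\lambda\in Z(\eps,1)$ and $u\in V$,
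\begin{equation}\label{loc}
\|\chi u\|_\lambda\le C_\chi\big(M(u)+|\lambda|^{-1/2}\|u\|_\lambda\big).
\end{equation}

After a rigid motion, $x_0=0$ and $\Omega$ is given near $0$ by $x_d>\gamma(x')$, where $\gamma$ is $C^1$, $\gamma(0)=0$ and $\nabla\gamma(0)=0$. Let $\Phi(y)=(y',y_d+\gamma(y'))$ and $U=\Phi(B_\rho)$, where $B_\rho$ is the ball of small radius $\rho$ centered at $0$. Write $\tilde u=u\circ\Phi$ and $\tilde\chi=\chi\circ\Phi$. This change of variables preserves the norms $\|\cdot\|_\lambda$ up to constant factors. It turns $b_\lambda$ into a form $\tilde b_\lambda$ on $B_\rho\cap\mR^d_+$ with coefficients
\[
(\nabla\Phi)^{-1}(A_j\circ\Phi)(\nabla\Phi)^{-T}\quad\text{and}\quad\Sigma_j\circ\Phi .
\]
As $\nabla\Phi(0)=I$, these differ from $A_j(0)$ and $\Sigma_j(0)$ by at most some $\omega(\rho)$, with $\omega(\rho)\to0$ as $\rho\to0$.

Let $b^0_\lambda$ be the form on $\mR^d_+$ with the constant coefficients $A_j(0)$, $\Sigma_j(0)$. Extended by zero, $\tilde\chi\tilde u$ belongs to $V(\mR^d_+)$. For $v\in V(\mR^d_+)$ with $\|v\|_\lambda\le1$, write
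\[
b^0_\lambda(\tilde\chi\tilde u,v)=(b^0_\lambda-\tilde b_\lambda)(\tilde\chi\tilde u,v)
+\big(\tilde b_\lambda(\tilde\chi\tilde u,v)-\tilde b_\lambda(\tilde u,\tilde\chi v)\big)+\tilde b_\lambda(\tilde u,\tilde\chi v).
\]
The first term is bounded by $C\omega(\rho)\|\tilde\chi\tilde u\|_\lambda$. The second is bounded by $C_\chi|\lambda|^{-1/2}\|u\|_\lambda$, by \eqref{comm}. The third is $b_\lambda(u,w)$, where $w$ is $(\tilde\chi v)\circ\Phi^{-1}$ extended by zero; here $w\in V$ and $\|w\|_\lambda\le C_\chi$. Lemma~\ref{lem-half} now gives
\[
\|\tilde\chi\tilde u\|_\lambda\le C\omega(\rho)\|\tilde\chi\tilde u\|_\lambda+C_\chi\big(M(u)+|\lambda|^{-1/2}\|u\|_\lambda\big),
\]
with $C$ independent of $\rho$ and $\chi$. Fixing $\rho$ so that $C\omega(\rho)\le1/2$, we obtain \eqref{loc}.

\medskip\noindent\underline{Step 2:} Proof of \eqref{infsup}. By compactness, there are finitely many functions $\chi_i$ as in Step 1 whose sum is $1$ on $\Gamma$. The function $1-\sum\chi_i$ vanishes on $\Gamma$, so it also satisfies \eqref{loc}, by \eqref{cacc}. Summing, we get $\|u\|_\lambda\le C(M(u)+|\lambda|^{-1/2}\|u\|_\lambda)$. The last term is absorbed when $|\lambda|$ is large.

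\medskip\noindent\underline{Step 3:} Solvability. By \eqref{infsup}, the map $u\mapsto b_\lambda(u,\cdot)$ from $V$ to its dual is injective and has closed range. If $v\in V$ annihilates this range, then $M(v)=0$ because $b_\lambda$ is symmetric, and so $v=0$. The map is therefore bijective. Since $|[f,v]|\le C|\lambda|^{-1/2}\|f\|_{L^2}\|v\|_\lambda$, the assertions on $T_\lambda$ follow. The same argument with \eqref{coer} in place of \eqref{infsup} applies to $D_\lambda$. \qed

\section{Schatten class operators}\label{sect-S}

\subsection{Some basic facts on Schatten classes}

For $1\le m<\infty$, let $\cS_m$ be the class of compact operators whose singular values lie in $\ell^m$, with the corresponding norm. We use the following properties; see \cite[Chapters 2 and 3]{Simon}. First, $\|BKB'\|_{\cS_m}\le\|B\|\,\|K\|_{\cS_m}\|B'\|$ for bounded $B$ and $B'$. Second, H\"older's inequality holds: for an integer $m$,
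\[
\|K_1\cdots K_m\|_{\cS_1}\le\|K_1\|_{\cS_m}\cdots\|K_m\|_{\cS_m}.
\]
Third, if $K\in\cS_1$ and $(e_n)$ is an orthonormal basis, then $\sum|(Ke_n,e_n)|\le\|K\|_{\cS_1}$ and $\sum(Ke_n,e_n)=\tr K$.

We also need the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon}: on $L^2(\mR^d)$,
\begin{equation}\label{KSS}
\|g(x)h(-i\nabla)\|_{\cS_m}\le(2\pi)^{-d/m}\|g\|_{L^m}\|h\|_{L^m}\quad\text{for }2\le m<\infty .
\end{equation}
It is obtained by interpolation between the obvious cases $m=2$ and $m=\infty$.

The completeness criterion is the following case of \cite[Corollary XI.9.31]{DS}.

\begin{lemma}\label{lem-DS}
Let $L$ be a closed, densely defined operator in a Hilbert space, whose resolvent belongs to $\cS_m$ at some point. Suppose that finitely many rays from the origin divide $\mC$ into angles smaller than $\pi/m$, and that on each of them $(L-\lambda)^{-1}$ exists for large $|\lambda|$ and has norm $O(|\lambda|^{-1})$. Then the generalized eigenvectors of $L$ span a dense subspace.
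\end{lemma}

\subsection{Applications to the transmission problem}\label{sect-appl}

Let $H=L^2(\Omega,\Sigma_1dx)\times L^2(\Omega,\Sigma_2dx)$, which is $[L^2(\Omega)]^2$ with an equivalent scalar product. Define an operator $L$ in $H$ by declaring that $Lu=f$ when $u\in V$, $f\in H$, and $b_0(u,v)=-[f,v]$ for all $v\in V$. Then \eqref{weak} means that $(L-\lambda)u=f$. Thus the transmission eigenvalues are the eigenvalues of $L$, and
\[
T_\lambda=(L-\lambda)^{-1}.
\]
In particular $L$ is closed, and its resolvent is compact by \eqref{res} and Rellich's theorem. The identity $(L-z)T_\lambda=I-(z-\lambda)T_\lambda$ shows that $\ker(L-z)^k=\ker\big(T_\lambda-(z-\lambda)^{-1}\big)^k$ for $k\ge1$ and $z\ne\lambda$. So the generalized eigenfunctions and the multiplicities of the introduction are those of $L$.

Replacing $V$ by $V_0$ defines an operator $L_0$ with $D_\lambda=(L_0-\lambda)^{-1}$. It is the direct sum of the Dirichlet realizations of $\Sigma_j^{-1}\dive(A_j\nabla\,\cdot\,)$, $j=1,2$, and it is self-adjoint in $H$. We denote its eigenvalues, repeated according to multiplicity, by $-\mu_n<0$.

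The next proposition is the key point of the paper.

\begin{proposition}\label{pro-S}
Let $m>d$ and $\lambda\in Z(\eps,\Lambda_\eps)$. As operators on $H$,
\begin{equation}\label{S1}
\|T_\lambda\|_{\cS_m}+\|D_\lambda\|_{\cS_m}\le C|\lambda|^{\frac d{2m}-1},
\end{equation}
\begin{equation}\label{S2}
\|T_\lambda-D_\lambda\|_{\cS_m}\le C|\lambda|^{\frac{d-1}{2m}-1}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that if a linear map $K:H\to[H^1(\Omega)]^2$ satisfies $\|Kf\|_\lambda\le C|\lambda|^{-1/2}\|f\|_H$, then
\begin{equation}\label{gK}
\|gK\|_{\cS_m}\le C\|g\|_{L^m(\Omega)}|\lambda|^{\frac d{2m}-1}\quad\text{for all }g\in L^\infty(\Omega).
\end{equation}
Let $E$ be an extension operator from $\Omega$ to $\mR^d$ which is bounded in both $L^2$ and $H^1$, and extend $g$ by zero. Then $gKf$ is the restriction to $\Omega$ of
\[
\big(g\,(|\lambda|-\Delta)^{-1/2}\big)\big((|\lambda|-\Delta)^{1/2}EK\big)f .
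\]
The second operator has norm at most $C|\lambda|^{-1/2}$, because $\|(|\lambda|-\Delta)^{1/2}Eu\|_{L^2}=\|Eu\|_\lambda\le C\|u\|_\lambda$. The first is estimated by \eqref{KSS}: since $m>d$, the $L^m(\mR^d)$ norm of $(|\lambda|+|\xi|^2)^{-1/2}$ is $C|\lambda|^{\frac d{2m}-\frac12}$. This proves \eqref{gK}. With $g=1$ and \eqref{res}, we obtain \eqref{S1}.

Now let $w=(T_\lambda-D_\lambda)f$ and $\delta=\dist(\cdot,\Gamma)$. Both $T_\lambda f$ and $D_\lambda f$ satisfy the identity in \eqref{weak} for $v\in V_0$, so $M_0(w)=0$. By \eqref{cacc} with $\chi=\delta$, and then by \eqref{res},
\[
\big\|(1+|\lambda|^{1/2}\delta)w\big\|_\lambda\le C\|w\|_\lambda\le C|\lambda|^{-1/2}\|f\|_H .
\]
Hence \eqref{gK} applies to
\[
K=(1+|\lambda|^{1/2}\delta)(T_\lambda-D_\lambda)\quad\text{and}\quad g=(1+|\lambda|^{1/2}\delta)^{-1}.
\]
Since $|\{x\in\Omega:\delta(x)<s\}|\le Cs$ for $s>0$, we have
\[
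\int_\Omega g^m=\int_0^1|\{g^m>y\}|\,dy\le C|\lambda|^{-1/2}\int_0^1y^{-1/m}\,dy\le C|\lambda|^{-1/2},
\]
and \eqref{S2} follows.
\end{proof}

\section{Completeness of the generalized eigenfunctions - Proof of Theorem~\ref{thm-C}}\label{sect-C}

We check the hypotheses of Lemma~\ref{lem-DS} with $m=d+1$. Fix $\lambda$ as in Theorem~\ref{thm-R}. Then $T_\lambda\in\cS_m$ by \eqref{S1}. For $f,g\in H$, \eqref{weak} and the symmetry of the forms give
\[
[T_\lambda f,g]=-b_\lambda(T_\lambda f,T_\lambda g)=[f,T_\lambda g].
\]
Every continuous linear functional on $H$ has the form $[\,\cdot\,,g]$. If it vanishes on the range of $T_\lambda$, then $T_\lambda g=0$, and so $g=0$. Thus the domain of $L$, which is this range, is dense.

Finally, the rays $\arg\lambda=(2l+1)\pi/(4m)$, $0\le l<4m$, divide $\mC$ into angles $\pi/(2m)$, and none of them is real. On each of them, \eqref{res} gives $\|T_\lambda\|=O(|\lambda|^{-1})$ for large $|\lambda|$. Lemma~\ref{lem-DS} yields the theorem. \qed

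\section{The Weyl law for transmission eigenvalues - Proof of Theorem~\ref{thm-W}}\label{sect-W}

\subsection{Comparison of traces}

For $t>0$, set
\[
x_n(t)=\frac{t^2}{t^2+|\lambda_n|^2},\qquad y_n(t)=\frac{t^2}{t^2+\mu_n^2}.
\]

\begin{proposition}\label{pro-T}
For every integer $m>d$, the sums $\sum_nx_n(t)^m$ and $\sum_ny_n(t)^m$ are $O(t^{d/2})$ as $t\to+\infty$, and their difference is $o(t^{d/2})$.
\end{proposition}

\begin{proof}
For $t\ge\Lambda_{1/2}$, let
\[
X=\frac t{2i}(T_{it}-T_{-it}),\qquad Y=\frac t{2i}(D_{it}-D_{-it}).
\]
By Proposition~\ref{pro-S}, $X$ and $Y$ are $O(t^{\frac d{2m}})$ in $\cS_m$, while $X-Y$ is $O(t^{\frac{d-1}{2m}})$. H\"older's inequality and the identity $X^m-Y^m=\sum_{l=0}^{m-1}X^l(X-Y)Y^{m-1-l}$ give
\begin{equation}\label{XY}
\|X^m\|_{\cS_1}+\|Y^m\|_{\cS_1}\le Ct^{\frac d2},\qquad|\tr X^m-\tr Y^m|\le Ct^{\frac d2-\frac1{2m}}.
\end{equation}
An orthonormal basis of eigenvectors of $L_0$ shows that $\tr Y^m=\sum_ny_n(t)^m$.

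To compute $\tr X^m$, choose a Jordan basis in each generalized eigenspace of $L$, and list these bases one after another. By Theorem~\ref{thm-C}, the Gram--Schmidt process turns this list into an orthonormal basis $(e_n)$ of $H$. On the span of $e_1,\dots,e_n$, the operator $L$ is triangular with diagonal entries $\lambda_1,\dots,\lambda_n$, the eigenvalues being numbered accordingly. Hence $T_{\pm it}$ and $X^m$ are triangular there too, and
\[
(X^me_n,e_n)_H=\Big(\frac{t^2}{t^2+\lambda_n^2}\Big)^m .
\]

By Theorem~\ref{thm-R}, no eigenvalue lies in $Z(\eps,\Lambda_\eps)$. So $|\Im\lambda_n|\le\eps|\lambda_n|+\Lambda_\eps$ for all $n$ and all $\eps\in(0,1)$. Consequently,
\[
\Big|\frac{t^2+\lambda_n^2}{t^2+|\lambda_n|^2}-1\Big|=\frac{2|\lambda_n|\,|\Im\lambda_n|}{t^2+|\lambda_n|^2}\le2\eps+\frac{\Lambda_\eps}t .
\]
As $\eps$ is arbitrary, $x_n(t)^m=(1+o(1))(X^me_n,e_n)_H$ as $t\to+\infty$, uniformly in $n$. Since $\sum_n|(X^me_n,e_n)_H|\le Ct^{d/2}$, summation gives $\sum_nx_n(t)^m=\tr X^m+o(t^{d/2})$. The proposition now follows from \eqref{XY}.
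\end{proof}

\subsection{Proof of Theorem~\ref{thm-W}}

We first recall the classical Weyl law for the Dirichlet problem, together with its proof by Courant's method \cite[Chapter VI]{CH}.

\begin{lemma}\label{lem-D}
We have $N_0(t):=\#\{n:\mu_n\le t\}=\mathbf c\,t^{d/2}+o(t^{d/2})$, with $\mathbf c$ given by \eqref{def-c}.
\end{lemma}

\begin{proof}
We treat $j=1$ and $j=2$ separately. Take a grid of cubes, and on each cube $Q$ that meets $\Omega$ replace $A_j$ and $\Sigma_j$ by their values at a point $x_Q\in Q\cap\Omega$. By uniform continuity and the min-max principle, this changes all the eigenvalues by factors that tend uniformly to $1$ as the mesh tends to $0$. By the min-max principle again, the new counting function is at least the sum of the Dirichlet counting functions of the cubes contained in $\Omega$. It is at most the sum of the Neumann counting functions of the cubes that meet $\Omega$. On each cube, a linear change of variables gives the Laplacian on a parallelepiped. For either boundary condition, Weyl's theorem then shows that the counting function of $Q$ is
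\[
(2\pi)^{-d}|Q|\,\big|\{\xi:\langle A_j(x_Q)\xi,\xi\rangle<\Sigma_j(x_Q)\}\big|\,t^{d/2}+o(t^{d/2}).
\]
Since $|\Gamma|=0$, both resulting Riemann sums tend to the $j$-th term of \eqref{def-c} as the mesh tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-W}]
Let $\phi$ be continuous on $[0,1]$ and vanish near $0$. We claim that
\begin{equation}\label{phi}
\sum_n\phi(x_n(t))-\sum_n\phi(y_n(t))=o(t^{d/2}).
\end{equation}
Given $\eps>0$, Weierstrass's theorem provides a polynomial $\Pi$ with $|\phi(s)-s^{d+1}\Pi(s)|\le\eps s^{d+1}$ on $[0,1]$. By Proposition~\ref{pro-T}, \eqref{phi} holds with $s^{d+1}\Pi(s)$ in place of $\phi(s)$. By the same proposition with $m=d+1$, this replacement changes each sum by at most $C\eps t^{d/2}$, with $C$ independent of $\eps$. The claim follows.

Fix $\kappa>1$, and choose such a $\phi$ with values in $[0,1]$, equal to $1$ on $[\frac12,1]$ and to $0$ on $[0,\frac1{1+\kappa^2}]$. Then
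\[
N(t)\le\sum_n\phi(x_n(t))\le N(\kappa t),\qquad N_0(t)\le\sum_n\phi(y_n(t))\le N_0(\kappa t).
\]
By \eqref{phi}, $N(t)\le N_0(\kappa t)+o(t^{d/2})$ and $N_0(t)\le N(\kappa t)+o(t^{d/2})$. Lemma~\ref{lem-D} gives
\[
\kappa^{-d/2}\mathbf c\le\liminf_{t\to+\infty}t^{-d/2}N(t)\le\limsup_{t\to+\infty}t^{-d/2}N(t)\le\kappa^{d/2}\mathbf c .
\]
Letting $\kappa\to1$ finishes the proof.
\end{proof}

\begin{remark}\label{rem-rough}
Continuity of the coefficients was used only at points of $\Gamma$, in Step 1 of the proof of Theorem~\ref{thm-R}, and in Lemma~\ref{lem-D}. Birman and Solomyak \cite{BS} proved that Lemma~\ref{lem-D} holds for all measurable coefficients satisfying \eqref{ell}. Theorems~\ref{thm-W} and \ref{thm-C} thus remain true for measurable coefficients that satisfy \eqref{ell}, \eqref{cond1} and \eqref{cond2} and are continuous only in a neighborhood of $\Gamma$ in $\bar\Omega$. This is the setting of the discreteness theorem of \cite{NN17}.
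\end{remark}

\end{document}
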